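\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\NP}{{\sf NP}}

\title{Matching Cut versus No $d$-Cut in Graphs of High Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-cut is an edge cut with at most $d$ edges at each vertex, and a matching cut is a $1$-cut. Feghali, Lucke, Paulusma and Ries proved that {\sc Matching Cut} is \NP-complete for bipartite graphs of any fixed girth and maximum degree~$60$. We prove that the problem stays hard when the no-instances are promised to have no $d$-cut, for $d$ close to half the degree. For $r$-regular bipartite graphs of arbitrarily large girth, it is \NP-hard to distinguish those with a matching cut, even one contained in a perfect matching, from those with no $d$-cut. For large~$r$ this holds whenever $d\leq r/2-0.176\sqrt r$. For $r\in\{4,6\}$ and odd $r$ with $5\leq r\leq 21$ it holds with $d=\lfloor r/2\rfloor-1$, which is best possible. It follows that, at high girth, the least maximum degree for which {\sc $d$-Cut} is hard lies between $2d+2$ and $2d+O(\sqrt d)$, and equals $2d+2$ for $d\leq 2$. Under randomized reductions the girth can be taken logarithmic in the number of vertices.
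\end{abstract}

\section{Introduction}\label{s-intro}

Let $G$ be a connected graph whose vertices are split into two nonempty sets. The edges between the two sets form an {\it edge cut}. An edge cut is a {\it $d$-cut} if no vertex is incident with more than $d$ of its edges, and a $1$-cut is called a {\it matching cut}. A {\it disconnected perfect matching} is a perfect matching that contains a matching cut. The problems {\sc Matching Cut}, {\sc $d$-Cut} and {\sc Disconnected Perfect Matching} ask whether $G$ has the object in question.

Answering a question of Bonsma~\cite{Bo09}, Feghali, Lucke, Paulusma and Ries~\cite{FLPR} showed that for every $g$, all three problems are \NP-complete for bipartite graphs of girth at least $g$ and bounded maximum degree. Their degree bounds are $60$ for {\sc Matching Cut} and $74$ for {\sc Disconnected Perfect Matching}, and they asked whether these can be lowered. For {\sc $d$-Cut} their construction gives a bound of order~$d^2$.

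\medskip
\noindent
{\bf Our Focus.}
Let $\operatorname{cd}(G)$ be the least $d$ for which $G$ has a $d$-cut. If $G$ is $r$-regular and has girth at least~$5$, then $\operatorname{cd}(G)\leq\lfloor r/2\rfloor$ (see Lemma~\ref{l-lower}). Hardness of {\sc Matching Cut} only separates $\operatorname{cd}(G)=1$ from $\operatorname{cd}(G)\geq 2$, and hardness of {\sc $d$-Cut} only separates $\operatorname{cd}(G)\leq d$ from $\operatorname{cd}(G)\geq d+1$. We study a question that covers both problems:

\medskip
\noindent
{\it For which $d$ and $r$ is it hard to tell whether an $r$-regular graph of high girth has a matching cut or does not even have a $d$-cut?}

\subsection{Related Known Results}

{\bf Bounded Degree.}
Without a girth condition, {\sc Matching Cut} is \NP-complete for maximum degree~$4$ and polynomial-time solvable for maximum degree~$3$, by Chv\'atal~\cite{Ch84}. Gomes and Sau~\cite{GS21} proved that {\sc $d$-Cut} is \NP-complete for $(2d+2)$-regular graphs. Bouquet and Picouleau~\cite{BP} proved that {\sc Disconnected Perfect Matching} is \NP-complete for $5$-regular bipartite graphs and for planar graphs of maximum degree~$4$. Le and Le~\cite{LL23} obtained a gap of a different kind, between having a perfect matching that is an edge cut and having no matching cut. All these reductions use short cycles. For $d\geq2$, we know of no earlier hardness result that separates matching cuts from the absence of $d$-cuts, even for general graphs.

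\medskip
\noindent
{\bf Random Regular Graphs.}
Behrens, Arpino, Kivva and Zdeborov\'a~\cite{BAKZ} used the non-rigorous cavity method to predict when a random $r$-regular graph has a $d$-cut. They predict that there is none for $r=2d+2$ exactly when $d\leq2$, and none for $r=2d+3$ exactly when $d\leq 13$. For large $r$ they place the transition near $d=r/2-0.17566\sqrt r$. They also conjecture that the cuts predicted for random graphs exist in all $r$-regular graphs of large girth. For rigorous work on the corresponding transition for bisections of random graphs of large degree, see~\cite{DGZ,MSS}.

\subsection{Our Results}

We call a pair of positive integers $(d,r)$ {\it good} if $r\geq 2d+2$ and, in case $d\geq3$,
\begin{equation}\label{e-good}
2\sum_{j=0}^d\binom rj y^j<(2+2y^2)^{r/2}\qquad\text{for all }y\in[0,1].
\end{equation}
Inequality~\eqref{e-good} is the first moment condition for balanced $d$-cuts in a random $r$-regular graph.

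Our main result, Theorem~\ref{t-main}, states that for every good pair $(d,r)$ and every $g$, it is \NP-hard to distinguish $r$-regular bipartite graphs of girth at least $g$ that have a disconnected perfect matching from those that have no $d$-cut. This strengthens all three high-girth theorems of~\cite{FLPR}. Theorem~\ref{t-log} raises the girth to $\Omega(\log n)$. That reduction is randomized in general, and deterministic for some pairs, including $(1,8)$.

In Section~\ref{s-immune} we show that for good pairs, random $r$-regular bipartite graphs have no $d$-cut, balanced or not, and we turn these graphs into gadgets. The idea of using high-girth gadgets without a $d$-cut is from~\cite{FLPR}. In Section~\ref{s-hard} we create the gap between $1$ and $d$, using Boolean functions of low sensitivity.

In Section~\ref{s-con} we show that $(d,2d+3)$ is good for $d\leq9$, and that $(d,r)$ is good if $r$ is large and $d\leq r/2-0.176\sqrt r$. Hence our question is answered completely for $d\leq2$, and for all odd $r\leq21$. For $d\geq3$ we do not determine the least degree for which {\sc $d$-Cut} is hard at high girth. We do show that hardness sets in at most one degree after high-girth graphs without a $d$-cut begin to exist.

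\section{Preliminaries}\label{s-pre}

Graphs are finite and simple, and have at least two vertices. The {\it girth} is the length of a shortest cycle. The {\it distance} between two edges or cycles is the least distance between a vertex of one and a vertex of the other.

A red-blue colouring of the vertices is {\it $d$-valid} if both colours occur and each vertex has at most $d$ neighbours of the other colour. So a connected graph has a $d$-cut if and only if it has a $d$-valid colouring. A graph with no $d$-valid colouring is {\it $d$-immune}. Such a graph is connected, and it stays $d$-immune when edges are added.

It is {\it \NP-hard to distinguish} two types of instances if some polynomial-time reduction from {\sc 3-Sat} maps satisfiable formulas to the first type and unsatisfiable formulas to the second.

We write $H$ for Shannon entropy with natural logarithms. We put $\varphi(x)=x\ln x$ with $\varphi(0)=0$, and $h(x)=-\varphi(x)-\varphi(1-x)$. We need the following two theorems.

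\begin{theorem}[Simon~\cite{Si83}]\label{t-simon}
Let $f\colon\{0,1\}^n\to\{0,1\}$. Suppose that for every input there are at most $d$ coordinates whose flip changes the value of $f$. Then $f$ depends on at most $d4^d$ coordinates.
\end{theorem}

\begin{theorem}[Ma and Yang~\cite{MY19}]\label{t-my}
Let $G$ have no cycle of length~$4$, and let $a,b\colon V(G)\to\{2,3,\ldots\}$ satisfy $\deg(v)\geq a(v)+b(v)-1$ for all $v$. Then $V(G)$ has a partition into nonempty sets $A$ and $B$ such that each $v\in A$ has at least $a(v)$ neighbours in $A$, and each $v\in B$ has at least $b(v)$ neighbours in~$B$.
\end{theorem}

\begin{lemma}\label{l-lower}
Every connected graph of girth at least $5$ and maximum degree at most $2d+1$ has a $d$-cut.
\end{lemma}

\begin{proof}
If the minimum degree is at least $3$, apply Theorem~\ref{t-my} with $a(v)=b(v)=\lceil\deg(v)/2\rceil$. A vertex of degree at most $d$ can be cut off on its own. This leaves the case of $d=1$ and minimum degree~$2$. Let $C$ be a shortest cycle. Each vertex of $C$ has at most one neighbour outside $C$. As $|C|\geq5$, each other vertex has at most one neighbour on $C$. So the edges leaving $C$ form a matching cut, unless the graph is $C$ itself, which also has one.
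\end{proof}

\section{Immune Graphs of High Girth}\label{s-immune}

Throughout this section, $(d,r)$ is a fixed good pair. We use a first moment argument in the manner of Bollob\'as~\cite{Bo88}. Its exponent compares the entropy of a star with that of an edge, as in~\cite{BS18}. The main task is to control unbalanced colourings.

\subsection{An Entropy Inequality}

A {\it pattern} is a tuple $(c_0;c_1,\ldots,c_r)$ of colours. It is {\it allowed} if at most $d$ of $c_1,\ldots,c_r$ differ from $c_0$. A {\it profile} is a pair $(\mu_X,\mu_Y)$ of probability distributions on patterns such that, for a uniformly random $i\in\{1,\ldots,r\}$, the law of $(c_0,c_i)$ under $\mu_X$ equals the law of $(c_i,c_0)$ under $\mu_Y$. We denote this common law by $\nu$ and set
\[
\Phi=H(\mu_X)+H(\mu_Y)-rH(\nu).
\]
A profile is {\it allowed} if both distributions are supported on allowed patterns. The {\it mass} of a colour $c$ is $\mu_X(c_0=c)+\mu_Y(c_0=c)$. We will show that $\Phi<0$ for every allowed profile in which both colours have positive mass.

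Let $T(y)=\sum_{j\leq d}\binom rjy^j$. For $0\leq p\leq d/r$, let $W(p)$ be the largest entropy of a random subset of $\{1,\ldots,r\}$ that always has size at most $d$ and has expected size $rp$. By Gibbs' inequality,
\begin{equation}\label{e-gibbs}
W(p)\leq\ln T(y)-rp\ln y\qquad\text{for all }y>0.
\end{equation}
For $0<p<d/r$, the maximizer gives each set of size $j\leq d$ probability $y^j/T(y)$. Here $y=y(p)$ increases from $0$ to $\infty$, and $W'(p)=-r\ln y(p)$. We define
\[
\Lambda(p)=rh(p)-W(p)\qquad\text{and}\qquad
\Theta(p)=\int_0^p\Bigl(\frac{x}{1-x}\Bigr)^2dx=\sum_{k\geq3}\frac{k-2}{k}\,p^k.
\]

\begin{lemma}\label{l-convex}
The function $\Lambda$ is convex and strictly increasing, and $\Lambda(0)=0$. If $d\geq3$ and $r-d\geq6$, then $\Lambda(p)$ is a convex function of $\Theta(p)$.
\end{lemma}

\begin{proof}
The function $\Lambda$ is continuous and $\Lambda(0)=0$. Let $0<p<d/r$ and $y=y(p)$. Put $\omega_i=\binom{r-1}{d-i}/\binom{r-1}{d}$, which is $0$ for $i>d$, and let
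\[
S=\sum_{i\geq1}\omega_iy^{-i},\qquad S_1=\sum_{i\geq1}i\,\omega_iy^{-i}.
\]
Comparing the sets that contain a fixed element with those that do not, we get $p/(1-p)=yS/(1+S)$. Hence
\[
\Lambda'(p)=r\ln\frac{y(1-p)}{p}=-r\ln(1-\pi),\qquad\text{where }\pi=\frac1{1+S}.
\]
As $\pi$ is positive and increases with $y$, the first statement follows.

For the second statement we show that $\Lambda'/\Theta'$ is nondecreasing. Since $-\ln(1-\pi)/\pi$ increases with $\pi$, it suffices to show that $\pi/\Theta'=(1+S)/(yS)^2$ is nondecreasing in $y$. The derivative of its logarithm, multiplied by $yS(1+S)$, equals $SS_1+2S_1-2S-2S^2$. The coefficient of $y^{-n}$ in this expression is
\[
2(n-1)\omega_n+\Bigl(\frac n2-2\Bigr)\sum_{i=1}^{n-1}\omega_i\omega_{n-i}.
\]
This is nonnegative for $n=1$ and for $n\geq4$. For $n=2$ and $n=3$ it equals $2\omega_2-\omega_1^2$ and $4\omega_3-\omega_1\omega_2$, respectively. Both are nonnegative, because
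\[
\frac{\omega_2}{\omega_1^2}=\frac{d-1}{d}\cdot\frac{r-d}{r-d+1}\geq\frac47
\qquad\text{and}\qquad
\frac{\omega_3}{\omega_1\omega_2}=\frac{d-2}{d}\cdot\frac{r-d}{r-d+2}\geq\frac14.\qedhere
\]
\end{proof}

\begin{lemma}\label{l-binary}
Let $m,m'>0$ with $m+m'=1$, and let $0\leq s\leq1$. Then
\[
m\,h(m's)+m'h(ms)\leq\frac{h(m)}{\ln2}\,h(s/2).
\]
\end{lemma}

\begin{proof}
Denote the left side by $f(s)$. Let $f_0(s)=h(s/2)$, $D=f_0\,h(m)/\ln2-f$ and $t=1-2m$. Then $D(0)=D(1)=D'(1)=0$. Differentiating twice gives
\[
f_0''(s)=-\frac1{s(2-s)}\qquad\text{and}\qquad
\frac{f''(s)}{f_0''(s)}=\frac{1-t^2}{1-t^2s^2/(2-s)^2}.
\]
The ratio is nondecreasing in $s$. So for some $s_0\in[0,1]$, the function $D$ is concave on $[0,s_0]$ and convex on $[s_0,1]$. From $D(1)=D'(1)=0$ we get $D\geq0$ on $[s_0,1]$. Concavity then gives $D\geq0$ on $[0,s_0]$.
\end{proof}

\begin{lemma}\label{l-entropy}
Every allowed profile in which both colours have positive mass satisfies $\Phi<0$.
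\end{lemma}

\begin{proof}
Let $a,b,q_1,q_2$ be the probabilities under $\nu$ of (red, red), (blue, blue), (red, blue) and (blue, red). Put $q=(q_1+q_2)/2$. If $q=0$, then $\Phi=(2-r)H(\nu)<0$. So let $q>0$. As the profile is allowed, $rq_i\leq d(a+q_i)$ and $rq_i\leq d(b+q_i)$ for $i=1,2$. In particular, $a,b>0$.

\medskip\noindent
{\it Making the two sides equal.} Define
\begin{align*}
\psi(a,x)&=-\varphi(a+x)+(a+x)W\Bigl(\frac{x}{a+x}\Bigr)+\frac r2\bigl(\varphi(a)+\varphi(x)\bigr)\\
&=(r-1)\varphi(a+x)-\frac r2\bigl(\varphi(a)+\varphi(x)\bigr)-(a+x)\Lambda\Bigl(\frac{x}{a+x}\Bigr).
\end{align*}
Conditioning on $c_0$ in both $\mu_X$ and $\mu_Y$ gives
\[
\Phi\leq\psi(a,q_1)+\psi(b,q_2)+\psi(a,q_2)+\psi(b,q_1).
\]
The function $\psi(a,x)$ is concave in $x$. Indeed, $(a+x)\Lambda(x/(a+x))$ is convex because $\Lambda$ is. The remaining terms have second derivative $(r-1)/(a+x)-r/(2x)$, which is negative since $x/(a+x)<1/2$. Hence $\Phi\leq2\Psi$, where $\Psi=\psi(a,q)+\psi(b,q)$.

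Put $m=a+q$, $m'=b+q=1-m$, $p=q/m$ and $p'=q/m'$. We may assume that $m\leq m'$, so $0<p'\leq p\leq d/r$. In these terms,
\begin{equation}\label{e-psi}
\Psi=h(m)-\frac r2\,I-m\Lambda(p)-m'\Lambda(p'),\qquad\text{where } I=h(m)-m\,h(p)-m'h(p').
\end{equation}
Here $I\geq0$, since $h$ is concave and $m(1-p)+m'p'=m$. It remains to prove that $\Psi<0$.

\medskip\noindent
{\it Case 1: $d\geq3$.} The pair $(3,8)$ violates~\eqref{e-good} at $y=0.6$. So $r\geq9$ and $r-d\geq6$.

We compare $\Psi$ with its value at a balanced point. Let $t=1-2m$ and $p_0=(p+p')/2$. Then $p=2m'p_0=(1+t)p_0$ and $p'=2mp_0=(1-t)p_0$. Put
\[
\lambda=1-\frac r2\Bigl(1-\frac{h(p_0)}{\ln2}\Bigr).
\]
Lemma~\ref{l-binary} with $s=2p_0$ gives
\begin{equation}\label{e-lambda}
\Psi\leq\lambda h(m)-m\Lambda(p)-m'\Lambda(p').
\end{equation}
So we may assume that $\lambda>0$. By~\eqref{e-gibbs} and~\eqref{e-good} with $y=\sqrt{p_0/(1-p_0)}$, we have
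\[
\lambda\ln2-\Lambda(p_0)=W(p_0)-\frac r2h(p_0)-\Bigl(\frac r2-1\Bigr)\ln2\leq\ln\frac{2T(y)}{(2+2y^2)^{r/2}}<0.
\]
By~\eqref{e-lambda}, it is now enough to show that $m\Lambda(p)+m'\Lambda(p')\geq\Lambda(p_0)$. By Lemma~\ref{l-convex} and Jensen's inequality, this follows from
\begin{equation}\label{e-theta}
m\Theta(p)+m'\Theta(p')\geq\Theta(p_0).
\end{equation}

To prove~\eqref{e-theta}, we first show that $p_0>2/9$ and $t<2/3$. The assumption $\lambda>0$ says that $h(p_0)>(1-2/r)\ln2$. If $r=9$, then $h(2/9)<\frac79\ln2$ gives $p_0>2/9$. Moreover, $d=3$, so $p\leq1/3$ and $t<1/2$. If $r\geq10$, then $h(0.24)<0.8\ln2$ gives $p_0>0.24$. As $h(x)/x$ is decreasing, we then get
\[
1+t=\frac p{p_0}\leq\frac{1-2/r}{2p_0}<\frac{h(p_0)}{2p_0\ln2}<\frac{0.8}{0.48}=\frac53.
\]

Next, write $mp^k+m'p'^k=(1+e_k)p_0^k$, so that
\[
e_k=(1-t^2)\frac{(1+t)^{k-1}+(1-t)^{k-1}}2-1.
\]
The sequence $e_k$ is nondecreasing. Since $t<2/3$, we have
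\[
e_3=-t^4\geq-\tfrac49t^2,\qquad e_4=2t^2-3t^4\geq\tfrac23t^2,\qquad e_5=5t^2-5t^4-t^6\geq\tfrac52t^2.
\]
So the left side of~\eqref{e-theta} minus its right side is at least $t^2p_0^3\bigl(-\frac4{27}+\frac13p_0+\frac32p_0^2\bigr)$. This is nonnegative for $p_0\geq2/9$.

\medskip\noindent
{\it Case 2: $d\leq2$.} Deleting one element of the ground set from the maximizer for $W(p)$ loses at most $h(p)$ entropy. So $\Lambda(p)$ is nondecreasing in $r$, and by~\eqref{e-psi} we may assume that $r=2d+2$. By~\eqref{e-gibbs}, for every $y>0$,
\[
\psi(a,q)\leq m\ln\frac{a^{r/2}T(y)}{m}+\frac{rq}2\ln\frac{q}{ay^2}.
\]
We add the same bound for $\psi(b,q)$, with a parameter $y'$ such that $yy'=q/\sqrt{ab}$. The two last terms cancel, and concavity of the logarithm gives $\Psi\leq\ln\bigl(a^{r/2}T(y)+b^{r/2}T(y')\bigr)$. As $a+b+2q=1$, it suffices to choose $y$ and $y'$ so that
\[
D=(a+b+2q)^{r/2}-a^{r/2}T(y)-b^{r/2}T(y')>0.
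\]
This requirement is invariant under scaling $(a,b,q)$. We scale so that $ab=1$, and we put $\sigma=a+b\geq2$ and $w=\sqrt q$.

For $d=1$, take $y=wa^{-2}$ and $y'=wb^{-2}$. Then
\[
D=4\sigma w^2+4w^4-8w+2\geq2(1-2w)^2+4w^4>0.
\]
For $d=2$, take $y=wa^{-3/2}$ and $y'=wb^{-3/2}$. Then
\[
D=3\sigma+6\sigma^2w^2+12\sigma w^4+8w^6-30w^2-6w(\sigma-1)\sqrt{\sigma+2}.
\]
For $\sigma\geq2$ we have
\[
\frac{\partial D}{\partial\sigma}\geq3+12\sigma w^2-\frac{9w(\sigma+1)}{\sqrt{\sigma+2}}\geq w\Bigl(12\sqrt\sigma-\frac{9(\sigma+1)}{\sqrt{\sigma+2}}\Bigr)>0.
\]
So $D$ is at least its value at $\sigma=2$. That value is $2f(w)$, where $f(w)=3-6w-3w^2+12w^4+4w^6$. The polynomial $f$ is decreasing on $[0,1/2]$, and $f''\geq37$ on $[1/2,\infty)$. Furthermore, $f(0.55)>0.0012$ and $|f'(0.55)|<0.11$. By Taylor's theorem, $f(w)>0.0012-0.11^2/74>0$ for $w\geq1/2$. Hence $f>0$ on $[0,\infty)$.
\end{proof}

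\subsection{The Gadgets}

Take two sets $X$ and $Y$ of $N$ vertices each, and give every vertex $r$ numbered half-edges. Join the half-edges of $X$ to those of $Y$ by a uniformly random bijection. The result is simple with probability bounded away from zero~\cite{Wo99}. Let $G_N$ be this graph conditioned on being simple. Events of probability $o(1)$ keep probability $o(1)$ under the conditioning, so we estimate all probabilities without it.

An $r$-regular bipartite graph $G$ on $2N$ vertices is {\it robust} if $G-F$ is $d$-immune for every set $F$ of at most $2\sqrt N$ edges at pairwise distance at least~$3$.

\begin{lemma}\label{l-robust}
The graph $G_N$ is robust with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $F$ be as in the definition, and let $S$ be a colour class of a $d$-valid colouring of $G_N-F$. Suppose that $\ell$ vertices of $S$ are ends of edges of $F$. In $(G_N-F)[S]$ these vertices have degree at least $r-d-1$, and all others have degree at least $r-d\geq3$. The closed neighbourhoods of the $\ell$ vertices in this subgraph are pairwise disjoint; for the two ends of one edge, this holds because $G_N$ is bipartite. So
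\begin{equation}\label{e-ends}
\ell\leq|S|/(r-d),
\end{equation}
and $S$ spans at least $(3|S|-\ell)/2\geq4|S|/3$ edges.

The probability that some set of $s\leq N$ vertices spans at least $4s/3$ edges is at most
\[
\binom{2N}s2^{rs}(s/N)^{4s/3}\leq\bigl(2^{r+1}e\,(s/N)^{1/3}\bigr)^s.
\]
For a small constant $\delta>0$, the sum of these bounds over $1\leq s\leq\delta N$ is $o(1)$. So we need only exclude colourings of $G_N$ in which both classes have size at least $\delta N$, and at most $4\sqrt N$ vertices have more than $d$ neighbours of the other colour.

A colouring gives each vertex a pattern: its own colour, followed by the colours at the other ends of its half-edges. The empirical distributions of the patterns on $X$ and on $Y$ form a profile. There are $N^{O(1)}$ such profiles. For each of them, the patterns can be assigned to the vertices in at most $e^{N(H(\mu_X)+H(\mu_Y))}$ ways. The random bijection is consistent with a given assignment with probability
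\[
\frac{\prod_{c,c'}(rN\nu(c,c'))!}{(rN)!}\leq(rN+1)^4e^{-rNH(\nu)}.
\]
So the expected number of colourings with that profile is at most $(rN+1)^4e^{N\Phi}$.

The profiles form a compact set on which $\Phi$ is continuous. By Lemma~\ref{l-entropy}, there is thus an $\eta>0$ such that $\Phi\leq-\eta$ whenever both colours have mass at least $\delta$ and both distributions give the allowed patterns probability at least $1-\eta$. For large $N$ this covers all the colourings we need to exclude. Their expected number is at most $N^{O(1)}e^{-\eta N}=o(1)$.
\end{proof}

A {\it $(k,g)$-gadget} is a bipartite graph $\Gamma$ with $2k$ distinct vertices called {\it ports}, namely $u_1,\ldots,u_k$ in one class and $v_1,\ldots,v_k$ in the other, such that:
\begin{enumerate}
\item[(G1)] $\Gamma$ is $d$-immune;
\item[(G2)] the ports have degree $r-1$, and all other vertices have degree $r$;
\item[(G3)] $\Gamma$ has girth at least $g$, and any two ports are at distance at least $g-1$;
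\item[(G4)] for every $Q\subseteq\{1,\ldots,k\}$, the graph $\Gamma-\{u_i,v_i: i\in Q\}$ has a perfect matching.
\end{enumerate}
We call each $(u_i,v_i)$ a {\it port pair}.

\begin{lemma}\label{l-gadget}
Fix $k\geq1$, and let $g=\lfloor\frac1{10}\log_rN\rfloor$. There is a randomized algorithm, running in time polynomial in $N$, that outputs a $(k,g)$-gadget on $2N$ vertices with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We sample $G=G_N$, making up to $N$ attempts to get a simple graph. Call a cycle {\it short} if its length is less than $g$. The expected number of short cycles is $O(r^g)$. If two distinct short cycles are at distance less than $g$, then $G$ contains a path on fewer than $3g$ vertices together with two further edges on these vertices. The expected number of such subgraphs is $O(g^5r^{3g}/N)=o(1)$. So with probability $1-o(1)$, the graph $G$ is robust and has at most $\sqrt N$ short cycles, at pairwise distance at least $g$. We assume this from now on. The greedy choices below are possible because only $o(N)$ vertices lie within distance $g$ of any $2\sqrt N$ edges.

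We first remove the short cycles. Pick one edge from each of them. If necessary, add further edges greedily, to get a set $F_0=\{a_1b_1,\ldots,a_sb_s\}$ of edges at pairwise distance at least $g$, where $a_i\in X$ and $g\leq s\leq\sqrt N$. Obtain $G'$ from $G-F_0$ by adding the edges $a_ib_{i+1}$, with indices modulo~$s$. Then $G'$ is bipartite and $r$-regular. A short cycle of $G'$ would use a new edge. After each new edge it would follow a path of length less than $g$ in $G-F_0$ to the next one, and such a path must join the two ends of one edge of $F_0$. So the cycle would use all $s\geq g$ new edges. Hence $G'$ has girth at least~$g$.

We now create the ports. By K\H{o}nig's theorem, $G'$ has two disjoint perfect matchings $M_1$ and $M_2$. Greedily choose a set $F_1\subseteq M_1$ of $k$ edges at distance at least $g$ in $G'$ from each other and from all $a_i$ and $b_i$. Let $\Gamma=G'-F_1$, and let the ports be the ends of the edges of $F_1$. Then (G2) and (G3) hold. The edges of $F_0\cup F_1$ lie in $G$ at pairwise distance at least~$3$, and $G-(F_0\cup F_1)$ is a spanning subgraph of $\Gamma$. So (G1) follows from robustness.

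Finally, $(M_1\cup M_2)\setminus F_1$ is a disjoint union of cycles and $k$ paths. Each path starts and ends with an edge of $M_2$, so it joins two ports from different classes. We call the ends of the $i$th path $u_i$ and $v_i$. Switching $M_2$ along the paths with $i\in Q$ gives the matching required in (G4).
\end{proof}

\section{Gap Hardness for High Girth}\label{s-hard}

We first prove a gap result for an auxiliary problem, and then transfer it to graphs.

\subsection{A Boolean Promise Problem}

A {\it system} consists of Boolean variables and {\it constraints} $(z_0;z_1,\ldots,z_{d+1})$, in which variables may repeat. Under an assignment, position $i\geq1$ of a constraint {\it deviates} if $z_i$ and $z_0$ have different values. The assignment is a {\it strong solution} if each constraint has at most one deviating position. It is a {\it weak solution} if each constraint has at most~$d$.

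To {\it tie} $z$ to $z'$ is to add the constraint $(z;z',\ldots,z')$. In both senses, this constraint says precisely that $z$ and $z'$ are equal. A system is {\it connected} if the incidence graph of its variables and constraints is connected.

The next proof adapts a known principle: a promise constraint satisfaction problem is hard if its polymorphisms are nonconstant and depend on boundedly many coordinates~\cite{AGH,BBKO}. The use of partial assignments to small sets of variables follows Barto and Kozik~\cite{BK22}. Since constant assignments solve every system, we must also deal with solutions that are constant on most of the instance.

\begin{lemma}\label{l-system}
For every $d\geq1$, it is \NP-hard to distinguish systems that have a nonconstant strong solution from systems whose weak solutions are all constant. This holds even for connected systems in which every variable occurs at most $d+3$ times.
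\end{lemma}

\begin{proof}
Let $J=d4^d$, and consider a {\sc 3-Sat} formula. For each set $S$ of at most $4J+3$ of its variables, let $A_S$ be the set of assignments to $S$ that satisfy every clause whose variables all lie in $S$. The system has a variable $(S,U)$ for each such $S$ and each $U\subseteq A_S$. Its constraints are as follows.
\begin{itemize}
\item For each variable $(S,U)$ and all distinct $\alpha_1,\ldots,\alpha_{d+1}\in A_S$, we add
\[
\bigl((S,U);(S,U\triangle\{\alpha_1\}),\ldots,(S,U\triangle\{\alpha_{d+1}\})\bigr).
\]
\item For $S\subseteq T$ and $U\subseteq A_S$, we tie $(S,U)$ to $(T,\{\alpha\in A_T:\alpha|_S\in U\})$.
\end{itemize}
As $d$ is fixed, the system has polynomial size.

First suppose that $\alpha$ satisfies the formula. Give $(S,U)$ the value $1$ if and only if $\alpha|_S\in U$. This is a nonconstant strong solution.

Now suppose that $f$ is a nonconstant weak solution. We regard $f_S=f(S,\cdot)$ as a Boolean function with one coordinate for each element of $A_S$. Let $E_S\subseteq A_S$ be the set of coordinates on which it depends. By the first type of constraint and Theorem~\ref{t-simon}, $|E_S|\leq J$. For $S\subseteq T$, the ties have two consequences.
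\begin{enumerate}
\item[(a)] Every $\alpha\in E_S$ is the restriction of an element of $E_T$. Otherwise, flipping $\alpha$ in $U$ would change the preimage of $U$ only outside $E_T$.
\item[(b)] If $E_T\neq\emptyset$ and restriction to $S$ is injective on $E_T$, then $E_S\neq\emptyset$. Indeed, every subset of $E_T$ is then the intersection of $E_T$ with the preimage of some $U\subseteq A_S$.
\end{enumerate}
All variables $(S,\emptyset)$ have the same value, and $f$ is nonconstant. So $E_T\neq\emptyset$ for some $T$. At most $J$ variables of $T$ suffice to tell the elements of $E_T$ apart. By (b), there is a set $S$ with $|S|\leq J$ and $E_S\neq\emptyset$.

We may therefore choose, among all sets $S$ with $E_S\neq\emptyset$ and $|S|\leq J+3|E_S|$, one for which $|E_S|$ is largest. Note that $|S|\leq4J$. Let $T\supseteq S$ with $|T\setminus S|\leq3$. If $|E_T|>|E_S|$, then $T$ would have been a better choice. So by (a), restriction is a bijection from $E_T$ to $E_S$.

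Fix $\alpha\in E_S$, and for each such $T$ let $\alpha_T$ be its unique extension in $E_T$. By (a) and uniqueness, $\alpha_{T'}$ extends $\alpha_T$ whenever $T\subseteq T'$. Give each variable $x$ of the formula the value $\alpha_{S\cup\{x\}}(x)$. On the variable set $C$ of any clause, this assignment agrees with $\alpha_{S\cup C}\in A_{S\cup C}$. Hence it satisfies the formula.

To make the system connected, add $(z;z',z,\ldots,z)$ for all variables $z$ and $z'$. These constraints never have two deviating positions. Then replace each occurrence of a variable by a new copy, and tie each copy to the next copy of the same variable. Every copy now occurs at most $1+1+(d+1)$ times.
\end{proof}

\subsection{Fixed Girth}

We can now prove the main result.

\begin{theorem}\label{t-main}
Let $(d,r)$ be good and let $g\geq3$. Among connected $r$-regular bipartite graphs of girth at least $g$, it is \NP-hard to distinguish those that have a disconnected perfect matching, and hence a matching cut, from those that have no $d$-cut.
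\end{theorem}

\begin{proof}
Take a system as in Lemma~\ref{l-system}. In each constraint, give position $0$ weight $r-d-1$ and every other position weight~$1$. Let $k_z$ be the total weight of the occurrences of the variable $z$, so $1\leq k_z\leq r(d+3)$. For each $z$, take a $(k_z,g)$-gadget $\Gamma_z$. These gadgets exist by Lemma~\ref{l-gadget}. Only finitely many different ones are needed, so they are fixed in advance. Distribute the port pairs of $\Gamma_z$ among the occurrences of $z$ according to their weights.

Each constraint $C$ thus receives $r$ port pairs. We add a vertex $x_C$ adjacent to the $u$-ports of these pairs, and a vertex $y_C$ adjacent to their $v$-ports. The resulting graph $G$ is connected, bipartite and $r$-regular. Every cycle either lies in one gadget or contains a path between two ports of one gadget. By (G3), $G$ has girth at least~$g$.

First suppose that the system has a nonconstant strong solution, whose values we read as colours. Give all vertices of $\Gamma_z$ the colour of $z$. For $C=(z_0;z_1,\ldots,z_{d+1})$, give $x_C$ and $y_C$ the colour of $z_0$. At most one port pair of $C$ has the other colour. Match $x_C$ and $y_C$ to that pair if it exists, and to any port pair of $C$ otherwise. By (G4), these edges extend to a perfect matching of $G$. It contains every edge with ends of different colours, so it is a disconnected perfect matching.

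Now suppose that $G$ has a $d$-valid colouring. By (G1), each $\Gamma_z$ has a single colour, which we assign to $z$. For $C=(z_0;z_1,\ldots,z_{d+1})$, both $x_C$ and $y_C$ have at least $r-d-1\geq d+1$ neighbours in $\Gamma_{z_0}$. So they have the colour of $z_0$, and therefore at most $d$ positions of $C$ deviate. Hence the assignment is a weak solution. It is nonconstant, as otherwise all vertices of $G$ would have the same colour.
\end{proof}

\subsection{Logarithmic Girth}

For $r\geq3$, an $r$-regular graph on $n$ vertices has girth $O(\log n)$. So the girth in the next theorem is optimal up to a constant factor.

\begin{theorem}\label{t-log}
For every good pair $(d,r)$, Theorem~\ref{t-main} holds for $n$-vertex graphs of girth at least $\frac1{40}\log_rn$ under randomized polynomial-time reductions with error probability $o(1)$. The reduction can be made deterministic if $r-1$ is prime and $r-2\sqrt{r-1}>2d+2/(r-d)$. This is the case for $(d,r)=(1,8)$.
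\end{theorem}

\begin{proof}
Let $N$ be large and at least the size of the system, but polynomially bounded in it. In the proof of Theorem~\ref{t-main}, use gadgets on $2N$ vertices, obtained by running Lemma~\ref{l-gadget} once for each $k\leq r(d+3)$. Then $n\leq N^3$, and the girth is at least $\lfloor\frac1{10}\log_rN\rfloor\geq\frac1{40}\log_rn$.

For the second statement, let $p=r-1$. For each large prime $q$ modulo which $p$ is not a square, there is an $r$-regular bipartite graph $G$ on $q(q^2-1)$ vertices with second largest eigenvalue at most $2\sqrt p$ and girth at least $4\log_pq-\log_p4$. It can be built in time polynomial in $q$; see~\cite{LPS} and~\cite[Theorem~4.2.2]{DSV}. By the prime number theorem for arithmetic progressions, we can choose $q$ so that $N=q(q^2-1)/2$ is as required above.

Every set $S$ of at most $N$ vertices of $G$ is left by at least $(r-2\sqrt p)|S|/2$ edges~\cite{AM85}. If $G$ were not robust, then by the argument for~\eqref{e-ends}, the smaller colour class $S$ of some colouring would be left by at most $(d+1/(r-d))|S|$ edges. This contradicts the hypothesis. So $G$ is robust. It has no short cycles, and it can replace $G_N$ in the proof of Lemma~\ref{l-gadget}.
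\end{proof}

\section{Consequences and Open Problems}\label{s-con}

\subsection{Explicit Degree Bounds}

Let $\mathcal N$ be the standard normal distribution function. Let $\gamma^*\approx0.17566$ be the infimum of all $\gamma$ such that $2\mathcal N(x-2\gamma)<e^{x^2/2}$ for every $x\geq0$.

\begin{lemma}\label{l-pairs}
The pair $(d,r)$ is good in each of the following cases:
\begin{enumerate}
\item[(a)] $d\leq9$ and $r=2d+3$;
\item[(b)] $d\leq r/2-\sqrt r$;
\item[(c)] $d\leq r/2-\gamma\sqrt r$, where $\gamma>\gamma^*$ is fixed and $r$ is sufficiently large.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(\xi)$ be twice the probability that a binomial random variable with parameters $r$ and $(1-\xi)/2$ is at most $d$. The substitution $y=(1-\xi)/(1+\xi)$ turns~\eqref{e-good} into
\[
B(\xi)<(1+\xi^2)^{r/2}\qquad\text{for all }\xi\in[0,1].
\]
The right side is at least $1+r\xi^2/2$.

For (a), we may assume that $d\geq3$. Let $n=d+1$ and $c=\binom{2n+1}n4^{-n}$. Then $B(0)=1-c$ and
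\[
B'(\xi)=cn(1-\xi)^{n-1}(1+\xi)^{n+1}\leq cnM,\qquad\text{where }M=\Bigl(1-\frac1n\Bigr)^{n-1}\Bigl(1+\frac1n\Bigr)^{n+1}.
\]
So it suffices that $r\xi^2/2-cnM\xi+c$ has negative discriminant, that is, $cn^2M^2<4n+2$. For $n=4,\ldots,10$, the left side is less than $14,17,22,26,31,36,42$, respectively.

For (b) and (c), put $x=\xi\sqrt r$. As $B\leq2$, we may assume that $x\leq2$. In case (b), Hoeffding's inequality gives $B(\xi)\leq2e^{-(2-x)^2/2}$. This is less than $1+x^2/2$, because $(1+x^2/2)(1+(2-x)^2/2)>2$. In case (c), the Berry--Esseen theorem gives $B(\xi)\leq2\mathcal N(x-2\gamma)+o(1)$, while $(1+\xi^2)^{r/2}=e^{x^2/2}+o(1)$. Both estimates are uniform for $x\in[0,2]$.
\end{proof}

We now combine Theorem~\ref{t-main} with Lemmas~\ref{l-lower} and~\ref{l-pairs}.

\begin{corollary}\label{c-degree}
Let $g\geq5$. For graphs of girth at least $g$ and maximum degree at most $\Delta$, {\sc $d$-Cut}
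\begin{itemize}
\item has only yes-instances if $\Delta\leq2d+1$, and
\item is \NP-complete, even for bipartite graphs, if $d\leq2$ and $\Delta\geq2d+2$, if $d\leq9$ and $\Delta\geq2d+3$, or if $d$ is sufficiently large and $\Delta\geq2d+\frac12\sqrt d$.
\end{itemize}
\end{corollary}

\begin{corollary}\label{c-approx}
Let $g\geq5$. For connected $r$-regular bipartite graphs of girth at least $g$, the constant $\lfloor r/2\rfloor$ approximates $\operatorname{cd}(G)$ within a factor $\lfloor r/2\rfloor$. It is \NP-hard to achieve
\begin{itemize}
\item any smaller factor, if $r\in\{4,6\}$ or $r$ is odd with $5\leq r\leq21$, and
\item the factor $r/2-0.176\sqrt r$, if $r$ is sufficiently large.
\end{itemize}
\end{corollary}

Taking $d=1$ in Theorem~\ref{t-main} shows that {\sc Disconnected Perfect Matching} is \NP-complete for $r$-regular bipartite graphs of girth at least $g$, for all $r\geq4$ and $g\geq3$. This does not extend to $r=3$. Hao, Liu, Luo and Zha~\cite{HLLZ} proved that a cubic bipartite graph whose $2$-factors are all Hamilton cycles has girth at most~$6$. So every connected cubic bipartite graph of larger girth has a disconnected perfect matching.

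\subsection{The Remaining Degrees}

The reduction also applies beyond good pairs, at the cost of one in the degree. So for each $d$, the cases in which the answer is always yes and the hard cases are separated by at most one value of the maximum degree.

\begin{theorem}\label{t-jump}
For all $d,\Delta\geq1$, at least one of the following holds.
\begin{itemize}
\item Every connected graph of maximum degree at most $\Delta$ and sufficiently large girth has a $d$-cut.
\item For every $g$, among connected graphs of maximum degree at most $\Delta+1$ and girth at least $g$, it is \NP-hard to distinguish those with a matching cut from those with no $d$-cut.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the first statement fails. Then $\Delta\geq2d+2$ by Lemma~\ref{l-lower}. For all $k$ and $g$, there is a $d$-immune graph of maximum degree at most $\Delta$ and girth at least $kg$. It is not a tree, and a shortest cycle of it contains $k$ vertices at pairwise distance at least $g$. Use these vertices in place of the port pairs in the proof of Theorem~\ref{t-main}, with $r=2d+2$ and only one new vertex $x_C$ for each constraint. The resulting graph has maximum degree at most $\Delta+1$ and girth at least $g$. As before, a nonconstant strong solution gives a matching cut, and a $d$-cut gives a nonconstant weak solution.
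\end{proof}

\subsection{Open Problems}

The first case left open by Corollary~\ref{c-degree} is $d=3$ and $\Delta=8$. Here~\eqref{e-good} fails, and the conjecture of Behrens et al.~\cite{BAKZ} predicts a positive answer to the following question.

\begin{open}
Does every connected $8$-regular graph of sufficiently large girth have a $3$-cut? More generally, if $(d,r)$ is not good, does every connected $r$-regular graph of sufficiently large girth have a $d$-cut?
\end{open}

A positive answer to the general question would show that Theorem~\ref{t-main} covers every pair for which its conclusion can hold. Finally, for the smallest degrees our reduction for logarithmic girth needs randomness.

\begin{open}
Can $4$-regular graphs of logarithmic girth without a matching cut be constructed in deterministic polynomial time?
\end{open}

\end{document}
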